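\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\G}{\mathcal G}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\cS}{\mathcal S}
\newcommand{\N}{\mathbb N}
\renewcommand{\d}{{\rm d}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Quasi-isometric diversity by counting branches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cS$ be a non-empty closed set of marked groups, no non-empty open subset of which lies in a single quasi-isometry class. Minasyan, Osin and Witzel used Mycielski's theorem to show that each comeagre subset of $\cS$ meets $2^{\aleph_0}$ quasi-isometry classes. We prove this using only compactness and counting. One application of the hypothesis at each vertex of a binary tree yields a family of groups, indexed by the branches, in which no class occurs more than countably often.
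\end{abstract}

\maketitle

\section{Introduction}

The word metric of a finitely generated group is well defined only up to quasi-isometry. Counting the geometries that occur in a family of groups therefore means counting its quasi-isometry classes.

The first families with $2^{\aleph_0}$ classes were obtained by computing invariants: growth functions in the work of Grigorchuk \cite{Gri}, and lengths of taut loops in that of Bowditch \cite{Bow}. Minasyan, Osin and Witzel \cite{MOW} found a topological criterion that often replaces such computations. Its consequences have since been applied to simple characteristic quotients by Coulon and Fournier-Facio \cite{CF}, and to totally disconnected locally compact groups by Giersbach \cite{Gie}.

The purpose of this note is to give a simpler proof of the criterion. Its statement requires a little notation. Write $F_n$ for the free group on $a_1,\dots,a_n$, and $\G_n$ for the set of its normal subgroups. This is a closed subset of the product space $2^{F_n}$, so it is compact and has a base of clopen sets. A point $N\in\G_n$ stands for the group $F_n/N$, marked by the images of $a_1,\dots,a_n$. Adding a trivial generator makes $\G_n$ a clopen subspace of $\G_{n+1}$. The \emph{space of marked groups} is $\G=\bigcup_n\G_n$, where a set is open if its intersection with each $\G_n$ is open. A subset of a space is \emph{comeagre} if it contains a countable intersection of dense open sets.

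\begin{thm}[{Minasyan--Osin--Witzel \cite[Theorem 1.1]{MOW}}]\label{main}
Suppose that $\cS\subseteq\G$ is closed and non-empty, and that two non-quasi-isometric groups can be found in each non-empty open subset of $\cS$. Then $\cS$ is quasi-isometrically diverse; that is, each comeagre subset of $\cS$ meets exactly $2^{\aleph_0}$ quasi-isometry classes.
\end{thm}

The only earlier proof known to us is the one in \cite{MOW}. It starts from Thomas's observation \cite{Tho} that quasi-isometry with a fixed constant is a closed relation, and deduces that quasi-isometry is meagre in $\cS\times\cS$. It then uses the Baire category theorem to pass to a dense $G_\delta$-subset, checks that this subset is Polish and that the relation is still meagre on it, and applies Mycielski's theorem \cite{Myc}.

We keep Thomas's observation, which we prove, and replace all the later steps by a count. The idea is as follows. The class of a marked group $L$ is an increasing union of sets $\B_C(L)$, consisting of the groups quasi-isometric to $L$ with constant $C$. The hypothesis of the theorem lets us choose, inside any non-empty open set, two smaller ones that no set $\B_k(L)$ meets simultaneously. Doing so with constant $k$ at the $k$th step produces a binary tree. A set $\B_C(L)$ cannot follow both sides of any fork from step $C$ on, so it follows only finitely many branches. Thus each class accounts for only countably many of the $2^{\aleph_0}$ branches.

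The saving comes from not asking the groups to be pairwise non-quasi-isometric. The usual tree proof of Mycielski's theorem has to separate all pairs of vertices afresh on every level, whereas we separate two branches just once, where they part; see Remark~\ref{compare}.

The individual devices have precedents. Binary trees of nested sets are classical \cite[Section 6]{Kec}, and trees whose siblings are a fixed distance apart in a lower semicontinuous metric are familiar from the theory of fragmentability \cite{Nam}. Bowditch \cite{Bow} also concludes by observing that each class occurs only countably often in his family. Our contribution is to note that such a family can be read off directly from the hypothesis of Theorem~\ref{main}.

\section{Preliminaries}

Let $\N=\{1,2,\dots\}$. Fix $n\in\N$, put $F=F_n$, and write $|u|$ for the length of $u\in F$. For $N\in\G_n$ and $u,v\in F$, let $\d_N(u,v)$ be the distance between $uN$ and $vN$ in the word metric of $F/N$. The inequality $\d_N(u,v)\le r$ says that $N$ contains one of the finitely many elements $u^{-1}vw$ with $|w|\le r$. This is a clopen condition on $N$. Hence, for fixed $u$ and $v$, the integer $\d_N(u,v)$ is a locally constant function of $N$.

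Two metric spaces are \emph{quasi-isometric} if, for some $C$, there are maps between them in both directions that send points at distance $t$ to points at distance at most $Ct+C$, and whose two compositions move each point by at most $C$. It is convenient to lift these maps to $F$, so that they range over a space that does not depend on the groups. For $C\in\N$, let
\[
\K_C=\{f\colon F\to F \;:\; |f(u)|\le C|u|+C \text{ for all } u\in F\}.
\]
With the topology of pointwise convergence, $\K_C$ is a product of finite discrete sets, and so it is compact.

\begin{defn}
For $L\in\G_n$ and $C\in\N$, let $\B_C(L)$ be the set of those $N\in\G_n$ for which there exist $f,g\in\K_C$ such that, for all $u,v\in F$,
\begin{equation}\label{qi}
\begin{aligned}
\d_N(f(u),f(v))&\le C\d_L(u,v)+C, &\qquad \d_L(g(f(u)),u)&\le C,\\
\d_L(g(u),g(v))&\le C\d_N(u,v)+C, &\qquad \d_N(f(g(u)),u)&\le C.
\end{aligned}
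\end{equation}
\end{defn}

Clearly $\B_1(L)\subseteq\B_2(L)\subseteq\cdots$.

\begin{lem}\label{class}
The quasi-isometry class of $L$ in $\G_n$ is $\bigcup_{C\in\N}\B_C(L)$.
\end{lem}

\begin{proof}
If $f,g$ satisfy \eqref{qi}, then evaluating them on chosen coset representatives shows that $F/L$ and $F/N$ are quasi-isometric, with constant $2C$. Conversely, suppose that $\varphi\colon F/L\to F/N$ and $\psi\colon F/N\to F/L$ satisfy the definition of quasi-isometry with constant $C$. Let $f(u)$ and $g(u)$ be shortest words in the cosets $\varphi(uL)$ and $\psi(uN)$. Then \eqref{qi} holds, and
\[
|f(u)|=\d_N(1,f(u))\le |f(1)|+C|u|+C.
\]
The same estimate holds for $g$, so $f,g\in\K_C$ once $C$ is enlarged.
\end{proof}

The next lemma is the form in which we use Thomas's observation (compare the proof of \cite[Theorem 3.2]{Tho}).

\begin{lem}\label{split}
Let $C\in\N$, and suppose that $M_0,M_1\in\G_n$ are not quasi-isometric. Then they have neighborhoods $\V_0,\V_1$ in $\G_n$ such that no set $\B_C(L)$, $L\in\G_n$, meets both $\V_0$ and $\V_1$.
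\end{lem}

\begin{proof}
For fixed $u$ and $v$, each distance in \eqref{qi} is a locally constant function of $(L,N,f,g)\in\G_n^2\times\K_C^2$. The quadruples satisfying \eqref{qi} for all $u,v$ therefore form a compact set, and its projection $\{(L,N): N\in\B_C(L)\}$ is closed. Consequently the triples $(L,N_0,N_1)\in\G_n^3$ with $N_0,N_1\in\B_C(L)$ form a compact set too, and its projection
\[
\{(N_0,N_1) \;:\; N_0,N_1\in\B_C(L)\text{ for some }L\in\G_n\}
\]
is closed. By Lemma~\ref{class}, this last set consists of quasi-isometric pairs. Hence it misses $(M_0,M_1)$, and so it misses a neighborhood $\V_0\times\V_1$ of that point.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\D\subseteq\cS$ contain $\bigcap_{k\in\N}\W_k$, where each $\W_k$ is open and dense in $\cS$. Fix $n$ with $\cS\cap\G_n\ne\emptyset$. To every finite binary word $s$ we attach a non-empty compact open subset $\U_s$ of $\cS$, starting with $\U_\emptyset=\cS\cap\G_n$.

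Suppose that $\U_s$ has been chosen and that $s$ has length $k-1$. The set $\U_s\cap\W_k$ is non-empty and open in $\cS$, so it contains two non-quasi-isometric groups. By Lemma~\ref{split}, they have compact open neighborhoods $\U_{s0},\U_{s1}\subseteq\U_s\cap\W_k$ such that
\begin{equation}\label{fork}
\text{no set $\B_k(L)$, $L\in\G_n$, meets both $\U_{s0}$ and $\U_{s1}$.}
\end{equation}
This completes the construction. By compactness, for every sequence $\alpha\in\{0,1\}^\N$ we can pick a point
\[
N_\alpha\in\bigcap_{k\in\N}\U_{\alpha_1\dots\alpha_k}\subseteq\D .
\]

Now fix $L\in\G_n$ and $C\in\N$. Suppose that $N_\alpha,N_\beta\in\B_C(L)$, where $\alpha$ and $\beta$ first differ in the $k$th digit. Then $k<C$, since otherwise $N_\alpha,N_\beta\in\B_k(L)$, contrary to \eqref{fork}. Thus a sequence $\alpha$ with $N_\alpha\in\B_C(L)$ is determined by its first $C-1$ digits, and there are only finitely many such sequences.

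By Lemma~\ref{class}, the map sending $\alpha$ to the quasi-isometry class of $N_\alpha$ therefore has countable fibers. Its domain has cardinality $2^{\aleph_0}$, hence so does its image. This shows that $\D$ meets at least $2^{\aleph_0}$ classes. It cannot meet more, because $|\G|\le 2^{\aleph_0}$.
\end{proof}

\begin{rem}\label{compare}
Condition \eqref{fork} asks for less than the construction behind Mycielski's theorem. As a model, consider eventual equality on $\{0,1\}^\N$, and let $\B_C(\gamma)$ consist of the sequences agreeing with $\gamma$ from the $C$th digit on. The cylinder sets already satisfy \eqref{fork}, although every branch is equivalent to infinitely many others. Accordingly, our argument does not produce a perfect set of pairwise non-quasi-isometric groups, as the proof in \cite{MOW} does along the way. That extra information is not part of Theorem~\ref{main}, and the applications in \cite{MOW} do not use it.
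\end{rem}

\end{document}
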